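\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\sect}[1]{\bigskip\bigskip\textbf{#1}\nopagebreak\bigskip}
\newcommand{\eop}{~~$\blacksquare$}

\begin{document}

\begin{center}
\textbf{Paperfolding curves, turning rules}

\textbf{and coverings of the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent ABSTRACT. F. Oger proved that every complete folding curve belongs
to an essentially unique covering of the plane which satisfies the local
isomorphism property, and that this covering has at most six curves. We give a
short self-contained proof. The covering is defined by an explicit rule which
prescribes the turn at each Gaussian integer. Its uniqueness and the bound six
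both come from one observation: in a certain family of arbitrarily large
triangles, a curve which has a vertex in a triangle must visit one of its three
corners.

\bigskip\bigskip

The curves produced by repeatedly folding a strip of paper in two were studied
by Davis and Knuth [1], and in a more general setting by Dekking [2]. Oger [4]
introduced their two-sided limits, the complete folding curves. His main result
[4, Th. 3.10 and 3.12] says that each of them extends to a covering of the plane
by at most six such curves with the local isomorphism property, and that the
extension is unique except possibly for the connections at one point. The later
papers [5] and [6] rely on [4] for this theorem, and we know of no other proof.

In [4], the covering is obtained by K\"{o}nig's Lemma from translates of large
squares covered by the given curve. These squares are found by inspecting small
folding curves and their antiderivatives. The structure of the covering is then
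recovered with the help of a description of the subwords of folding sequences
and an analysis of the boundary between two curves. The bound six comes from a
numerical estimate based on the shapes of the $4$-folding curves.

Here we write down the covering first (Propositions 2.2 and 3.1). Its local
isomorphism property can be read from the definition. The geometric input is the
observation on triangles (Lemma 3.3), which is proved by cutting a triangle in
two. It gives the uniqueness (Theorem 3.5) and the bound six (Theorem 3.6). No
classification of subwords, inspection of figures or numerical estimate is
needed, and no result of the cited papers is used in the proofs.

Several ingredients are borrowed. The description of finite folding sequences by
alternating signs is classical (see [1] and [3]), and Proposition 1.1 is a form
of [4, Cor. 1.2]. Gaussian integers are used in [1], and the oriented grid and
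the loops around a square in [2]. From [4] we take the derivatives, the sets
$E_n$ and $F_n$, the use of large covered regions to compare two coverings, and
the idea of bounding the number of curves by counting twelve edges. The
periodicity by which we define a turning rule appears in [4, Lemma 3.4] and
[5, Section 2] as a property of coverings already known to exist. For triangular
folding curves, coverings are constructed level by level in [6, Section 2]. The
subdivision of triangles is the one familiar from the Sierpi\'{n}ski--Knopp
curve. We have not found Lemma 3.3, or the arguments drawn from it, in the
literature.

\sect{1. Folding sequences and flags.}

We characterize complete folding sequences by the progressions on which their
signs alternate, and we note three consequences. All the sequences in this
section take their values in $\{+1,-1\}$.

\head{Definitions.} For $S=(a_1,\dots,a_m)$, put
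$\overline{S}=(-a_m,\dots,-a_1)$. The only \emph{$0$-folding sequence} is the
empty one, and the \emph{$(n+1)$-folding sequences} are the sequences
$(\overline{S},\pm1,S)$ where $S$ is $n$-folding. A sequence $(a_k)_{k\in\Z}$ is
a \emph{complete folding sequence} if each finite block of consecutive terms
occurs in an $n$-folding sequence for some $n$.

A sequence \emph{alternates} on an arithmetic progression if it takes opposite
values at any two consecutive elements of the progression where it is defined. A
\emph{flag} of $(a_k)_{k\in\Z}$ is a chain $\Z=I_0\supset I_1\supset\cdots$,
where $I_n$ is a class modulo $2^n$, such that the sequence alternates on each
$J_n=I_n-I_{n+1}$.

\head{Proposition 1.1.} A sequence $(a_k)_{k\in\Z}$ is a complete folding
sequence if and only if it has a flag.

\head{Proof.} First we check that $(b_1,\dots,b_{2^n-1})$ is $n$-folding if and
only if, for each $r$, it alternates on the odd multiples of $2^r$. This
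condition gives $b_{2^{n-1}-j}=-b_{2^{n-1}+j}$ for $0<j<2^{n-1}$, and it is
inherited by $(b_{2^{n-1}+j})_{0<j<2^{n-1}}$. So, by induction, the $2^n$
sequences which satisfy it are $n$-folding. There are no others, since at most
$2^n$ sequences are $n$-folding.

If $(I_n)$ is a flag and $k\in I_n$, the block $(a_{k+j})_{|j|<2^n}$ satisfies
this condition, and so is $(n+1)$-folding. Any $2^n$ consecutive terms lie in
such a block.

Conversely, let $(a_k)$ be a complete folding sequence. For each $N$, there is
an integer $h_N$ such that $(a_k)_{|k|\leq N}$ alternates on all the
progressions $h_N+2^r+2^{r+1}\Z$. By diagonal extraction, we can keep infinitely
many $N$ so that, for each $n$, the class $h_N+2^n\Z$ is eventually constant.
These classes form a flag.\eop

\head{Lemma 1.2.} A sequence with a flag $(I_n)$ is not periodic and has no
other flag. For each $n$, it takes the same value at some three consecutive
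elements of $I_n$.

\head{Proof.} If $q>0$, then $2q$ is an odd multiple of some $2^{n+1}$, and
$a_{k+2q}=-a_k$ for $k\in J_n$. So $q$ is not a period. If another flag had the
same $I_n$ but a different $I_{n+1}$, the sequence would alternate on both
halves of $I_n$. We would have $a_{k+2^{n+2}}=a_k$ on $I_n$, which is false on
$J_{n+1}$.

For the last statement we can suppose $n=0$, since the restriction to $I_n$ also
has a flag after reindexing. Take $k\in I_2$. Replacing $k$ with $k+4$ preserves
$a_{k+1}$ and changes $a_{k+2}$, so we can suppose $a_{k+1}=a_{k+2}=\varepsilon$.
Then $a_{k-1}=a_{k-2}=-\varepsilon$, and $a_k$ agrees with one of these two
pairs.\eop

\sect{2. Folding curves: derivatives and turning rules.}

We show that the turn made by a complete folding curve at a vertex is given by a
simple function of the position of that vertex.

We identify the plane with $\mathbb{C}$ and write $\Lambda_n=(1+i)^n\Z[i]$. This
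is a square lattice whose shortest nonzero vectors have length $2^{n/2}$, and
$\Lambda_{n+2}=2\Lambda_n$. An \emph{$n$-grid} is a class of $\Z[i]$ modulo
$\Lambda_n$. Its \emph{edges} join its points at distance $2^{n/2}$, and its
\emph{cells} are the squares bounded by four edges. An $n$-grid splits like a
chessboard into two $(n+1)$-grids, its \emph{halves}. The points of each half
are the centres of the cells of the other one.

\head{Definitions.} An \emph{$n$-walk} is a two-sided infinite sequence of
points of an $n$-grid, taken up to a shift of the indices, whose steps follow
edges, with any two successive steps perpendicular. Each occurrence of a point
in the sequence is a \emph{visit} to that point. The \emph{turn} at a visit is
the sign $a$ such that the incoming step $u$ is followed by the step $iau$. Thus
$a=+1$ for a left turn.

A \emph{complete curve} is a $0$-walk which uses no edge twice. It is a
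\emph{complete folding curve} if its turns form a complete folding sequence. A
\emph{segment} of a curve is one of its oriented edges, together with the turns
at both ends.

\bigskip

These are the curves of [4]. There the corners are rounded, so that curves
without a common edge become disjoint, and each segment is encoded by a tile.

\head{Lemma 2.1.} Let $W$ be an $n$-walk in a grid with halves $E$ and $F$.

\noindent 1) The vertices of $W$ lie alternately in $E$ and in $F$. Those in $F$
lie alternately in the two halves of $F$.

\noindent 2) If the turns at the successive visits to $F$ alternate, then the
vertices of $W$ in $E$ form an $(n+1)$-walk, which makes the same turns as $W$
at these vertices.

\head{Proof.} A step lies in $\Lambda_n-\Lambda_{n+1}$. The sum of two
successive steps has length $2^{(n+1)/2}$, and so lies in
$\Lambda_{n+1}-\Lambda_{n+2}$. This proves 1).

Consider a visit to $E$ with turn $b$, between two visits to $F$ with turns $a$
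and $-a$. The four steps involved are $u$, $iau$, $-abu$, $ibu$. The sum of the
first two is $(1+ia)u$, and the sum of the last two is $ib(1+ia)u$. This proves
2).\eop

\head{Definition.} A \emph{turning rule} consists of a chain
$\Z[i]=E_0\supset E_1\supset\cdots$, where $E_n$ is an $n$-grid, and a map
$\sigma:\Z[i]\rightarrow\{+1,-1\}$ which, for each $n$, is equal to $+1$ on one
half of $F_n=E_n-E_{n+1}$ and to $-1$ on the other half. Equivalently, for
$z\in F_n$ and $t\in\Lambda_{n+1}$,
\begin{equation}
\sigma(z+t)=\sigma(z)\quad\Longleftrightarrow\quad t\in\Lambda_{n+2}.
\tag{$*$}
\end{equation}
The set $E_\infty=\bigcap_n E_n$ has at most one point, and no condition is
imposed on $\sigma$ at that point.

\head{Proposition 2.2.} Let $C=(z_k)_{k\in\Z}$ be a complete folding curve, with
turns $(a_k)$ and flag $(I_n)$. For each $n$, the sequence
$C^{(n)}=(z_k)_{k\in I_n}$ is an $n$-walk; let $E_n$ be its grid. There is a
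turning rule $\sigma$ with chain $(E_n)$ such that $\sigma(z_k)=a_k$ for each
$k$. It is unique unless $E_\infty$ consists of a point not visited by $C$. In
that case there are exactly two such rules, which differ only at that point.

\head{Proof.} Suppose that $C^{(n)}$ is an $n$-walk with turns
$(a_k)_{k\in I_n}$, as is true for $n=0$. By Lemma 2.1, the points $z_k$ with
$k\in I_{n+1}$ lie in one half $E_{n+1}$ of $E_n$, those with $k\in J_n$ lie in
the other half $F_n$, and $C^{(n+1)}$ is an $(n+1)$-walk with turns
$(a_k)_{k\in I_{n+1}}$. As $k$ runs through $J_n$, both the sign $a_k$ and the
half of $F_n$ which contains $z_k$ alternate. So there is exactly one way to
define $\sigma$ on $F_n$.

At most one index belongs to no $J_n$, so $C$ makes at most one visit to
$E_\infty$. The value of $\sigma$ there is imposed if this visit exists, and
free otherwise.\eop

\bigskip

The walk $C^{(n)}$ is the \emph{$n$-th derivative} of $C$. The sets $E_n$ and
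$E_\infty$ depend only on $C$ by Lemma 1.2. They are the sets $E_n(C)$ and
$E_\infty(C)$ of [4].

\sect{3. The covering defined by a turning rule.}

We prove that each turning rule defines a covering with the local isomorphism
property. Then we establish the lemma on triangles and deduce the two parts of
Oger's theorem.

\head{Definitions.} A \emph{covering} is a set of complete curves such that each
edge of $\Z[i]$ is used by exactly one of them. Its segments are those of its
curves. It satisfies the \emph{local isomorphism property} if, for each finite
set $P$ of its segments, every sufficiently large disc contains a translate of
$P$ made of segments of the covering.

\bigskip

Direct all the horizontal edges of $\Z[i]$ from one of its halves to the other,
and all the vertical edges the opposite way. This can be done in two ways, which
we call the \emph{chessboard orientations}. Each $0$-walk follows one of them.
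At each point there are two opposite incoming edges and two opposite outgoing
edges. A translation by $t\in\Z[i]$ preserves the orientation if
$t\in\Lambda_1$, and reverses it otherwise.

Fix a chessboard orientation and a turning rule $\sigma$ with chain $(E_n)$. Let
$\cC(\sigma)$ be the set of $0$-walks which follow the orientation and make the
turn $\sigma(z)$ at each visit to each point $z$. An edge determines the next
edge and the previous one. So each edge lies on exactly one walk of
$\cC(\sigma)$, and a walk which repeats an edge is periodic.

\head{Proposition 3.1.} The set $\cC(\sigma)$ is a covering by complete folding
curves. For $D\in\cC(\sigma)$, the derivative $D^{(n)}$ consists of the visits
of $D$ to $E_n$. Each edge of $E_n$ is used exactly once by these $n$-th
derivatives.

\head{Proof.} Let $D\in\cC(\sigma)$. Suppose that the indices of its visits to
$E_n$ form a class $I_n$ modulo $2^n$, and that these visits form an $n$-walk
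with turns given by $\sigma$, as is true for $n=0$. By part 1) of Lemma 2.1 and
the definition of a turning rule, the turns at the visits to $F_n$ alternate. By
part 2), our supposition holds for $n+1$. Thus $(I_n)$ is a flag, and the turns
of $D$ form a nonperiodic complete folding sequence by Proposition 1.1 and Lemma
1.2. In particular $D$ repeats no edge. So $\cC(\sigma)$ is a covering, and each
point receives exactly two visits.

Next, the two steps of $n$-th derivatives which leave a point $p\in E_n$ are
opposite. This is true for $n=0$. If these steps are $\pm u$ and
$p\in E_{n+1}$, then $p+u$ and $p-u$ lie in $F_n$ and differ by
$2u\in\Lambda_{n+2}$. So $\sigma$ has the same value $a$ at both points, and the
steps of $(n+1)$-th derivatives which leave $p$ are $\pm(1+ia)u$.

Both visits to $p\in E_n$ make the turn $\sigma(p)$. So the two steps which
arrive at $p$ are also opposite, and perpendicular to those which leave it.
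Hence the four edges of $E_n$ at $p$ are used once each.\eop

\head{Proposition 3.2.} The covering $\cC(\sigma)$ satisfies the local
isomorphism property.

\head{Proof.} Let $V$ be the set of endpoints of a finite set of segments, and
choose $n$ with $V\cap E_n\subset E_\infty$. Each translation by
$t\in\Lambda_{n+1}$ preserves the orientation and, by $(*)$, the values of
$\sigma$ on $V-E_\infty$. If $V$ contains a point $w\in E_\infty$, choose
$w'\in F_{n+1}$ with $\sigma(w')=\sigma(w)$. For
$t\in w'-w+\Lambda_{n+3}\subset\Lambda_{n+1}$, we also have
$\sigma(w+t)=\sigma(w)$. In either case, all the translations in some class
modulo $\Lambda_{n+3}$ carry the given segments to segments of
$\cC(\sigma)$.\eop

\bigskip

An \emph{$n$-triangle} is one of the two closed triangles into which a diagonal
cuts a cell of $E_n$.

\head{Lemma 3.3.} If a curve $D\in\cC(\sigma)$ has a vertex in an $n$-triangle,
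then it visits a corner of that triangle.

\head{Proof.} A $0$-triangle contains no point of $\Z[i]$ other than its
corners. For $n\geq1$, the midpoint $m$ of the hypotenuse belongs to $E_{n-1}$,
and the altitude through $m$ cuts the triangle into two $(n-1)$-triangles. By
induction, $D$ visits $m$ or a corner of the original triangle. If it visits
$m$, then $D^{(n-1)}$ uses two perpendicular edges at $m$. One of them lies
along the hypotenuse, and so joins $m$ to a corner.\eop

\head{Proposition 3.4.} For each $C\in\cC(\sigma)$, there are arbitrarily large
discs in which all the edges of $\Z[i]$ are used by $C$.

\head{Proof.} Call a point \emph{private} if both visits to it are made by $C$.
By Lemma 3.3, if the corners of an $n$-triangle are private, then so are all the
points of $\Z[i]$ in it. So it suffices to find, for each $n$, an $n$-triangle
with private corners. We obtain one corner from each of the grids $E_{n+2}$,
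$E_{n+1}$, $E_n$, using the last statement of Proposition 3.1.

By Lemma 1.2, $C^{(n+2)}$ makes three equal turns in succession. So it runs
around a cell $Q$ of $E_{n+2}$, from a corner $p$ back to $p$. The point $p$ is
private.

Let $m\in F_{n+1}$ be the centre of $Q$. If a curve visits $m$, its $(n+1)$-th
derivative goes from a corner of $Q$ through $m$ to an adjacent corner. So its
$(n+2)$-th derivative uses a side of $Q$, and the curve is $C$. The point $m$ is
private.

Now $pm$ is an edge of $E_{n+1}$, and a diagonal of a cell of $E_n$ whose other
corners $x,y$ lie in $F_n$. The $n$-th derivatives cannot join $p$ and $m$ in
two steps both through $x$ and through $y$, since the edge $pm$ would then be
used twice by the $(n+1)$-th derivatives. So we can suppose that the edges $xp$
and $xm$ belong to different visits to $x$. Both visits are made by $C$, because
$p$ and $m$ are private. Thus $x$ is private, and $pxm$ is the required
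$n$-triangle.\eop

\bigskip

We can now prove [4, Th. 3.10]. For the uniqueness, the other curves of the
covering need not be assumed to be folding curves.

\head{Theorem 3.5.} Let $C$ be a complete folding curve. If $E_\infty(C)$ is
empty, or if its point is a vertex of $C$, then exactly one covering with the
local isomorphism property contains $C$. Otherwise there are exactly two, and
they differ only in the connections at the point of $E_\infty(C)$. In both
cases, these coverings are the sets $\cC(\sigma)$ for the orientation followed
by $C$ and the rules $\sigma$ of Proposition 2.2, and they consist of complete
folding curves.

\head{Proof.} For each such $\sigma$, we have $C\in\cC(\sigma)$, and
$\cC(\sigma)$ has the required properties by Propositions 3.1 and 3.2. Distinct
rules give distinct coverings. It remains to show that any covering $\cD$ which
contains $C$ and satisfies the local isomorphism property is one of these. Fix
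one of the rules $\sigma$.

Consider $n\geq0$ and $z\in F_n$. Let $P$ consist of the four segments of $\cD$
at $z$ and, for each $r\leq n$, a segment of $C$ which ends at a point
$v_r\in F_r$. By Proposition 3.4 and the local isomorphism property of $\cD$,
some translate $P+t$ consists of segments of $C$.

This translation carries a segment of $C$ to a segment of $C$, so it preserves
the orientation and $t\in\Lambda_1$. It also gives
$\sigma(v_r+t)=\sigma(v_r)$ for each $r\leq n$. Applying $(*)$ successively to
$v_0,\dots,v_n$, we get $t\in\Lambda_{n+2}$. Consequently the four segments of
$\cD$ at $z$, like their translates at $z+t$, follow the fixed orientation, and
their turn at $z$ is $\sigma(z+t)=\sigma(z)$.

Each edge has an endpoint in $F_0$. So $\cD$ follows the orientation everywhere,
and its turns are given by $\sigma$ outside $E_\infty$. At the point of
$E_\infty$, if there is one, the two visits arrive by opposite steps and leave
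by opposite steps, so they make the same turn. Therefore $\cD=\cC(\sigma')$ for
a rule $\sigma'$ which agrees with $\sigma$ outside $E_\infty$. As $C\in\cD$,
this is one of the rules of Proposition 2.2.\eop

\bigskip

The second part of Oger's theorem is [4, Th. 3.12]:

\head{Theorem 3.6.} A covering by complete folding curves with the local
isomorphism property has at most six curves.

\head{Proof.} By Theorem 3.5, the covering is some $\cC(\sigma)$. Consider $s$
distinct curves of it, and a disc $B$ of centre $0$ and radius $\rho$ which
contains a vertex of each. Choose $n$ with $2^{n/2}\geq2\rho$, and a point
$p\in E_n$ nearest to $0$. The four cells of $E_n$ with corner $p$ cover $B$. By
Lemma 3.3, each of the $s$ curves visits one of the nine corners of these cells.

Exactly twelve edges of $E_n$ join these nine points to the rest of $E_n$. The
$n$-th derivative of each of the $s$ curves repeats no edge, so it leaves the
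nine points in both directions and uses at least two of the twelve edges. No
edge is used twice, whence $2s\leq12$.\eop

\head{Remark.} Six curves do occur [4, Example 3.14]. When $E_\infty$ is empty
there are at most four [5, Th. 6], and the argument above gives this as well. A
line containing an edge of $E_n$ and a line containing an edge of $E_{n+1}$
cross at a point of $E_n$, with angle $\pi/4$. If both meet $B$, that point is
within $3\rho$ of $0$. When $E_\infty$ is empty, this is impossible for large
$n$, so $B$ lies in a single cell of $E_n$ or of $E_{n+1}$. Only eight edges
join the four corners of that cell to the rest of its grid, whence $2s\leq8$.

\bigskip\bigskip

\begin{center}
\textbf{References}
\end{center}

\noindent [1] C. Davis and D.E. Knuth, Number representations and dragon curves
I and II, J. Recreational Math. 3 (1970), 66--81 and 133--149.

\noindent [2] M. Dekking, Paperfolding morphisms, planefilling curves, and
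fractal tiles, Theoret. Comput. Sci. 414 (2012), 20--37.

\noindent [3] M. Mend\`{e}s France and A.J. van der Poorten, Arithmetic and
analytic properties of paperfolding sequences, Bull. Austral. Math. Soc. 24
(1981), 123--131.

\noindent [4] F. Oger, Paperfolding sequences, paperfolding curves and local
isomorphism, Hiroshima Math. J. 42 (2012), 37--75; arXiv:0806.1210.

\noindent [5] F. Oger, The number of paperfolding curves in a covering of the
plane, Hiroshima Math. J. 47 (2017), 1--14; arXiv:1408.3038.

\noindent [6] F. Oger, Coverings of the plane by self-avoiding curves which
satisfy the local isomorphism property, arXiv:2310.19364 (2023).

\end{document}
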